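\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Free groups and arithmetic in splitting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure is interpretable in a graph if it can be rebuilt from the adjacency relation by first-order formulas. Disarlo, Koberda, and de la Nuez Gonz\'alez proved that the curve graph of a surface is $\omega$-stable, which severely limits what it can interpret. The sphere graph and the cyclic splitting graph play the part of the curve graph for $\Out(F_n)$. We use finite rigid sets to show that, for $n\ge 3$, the sphere graph interprets the free group of rank $n-2$ together with its set of bases, and the cyclic splitting graph interprets the ring of integers. It follows that the sphere graph is $\omega$-stable exactly when $n\le 2$, and that the theory of the cyclic splitting graph is unstable and undecidable for all $n\ge 3$.
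\end{abstract}

\maketitle

\section{Introduction}

The curve graph $\mathcal{C}(S)$ of a surface $S$ has a vertex for each isotopy class of essential, non-peripheral simple closed curves, and an edge for each pair of classes that can be realized disjointly. Outside a few small cases its automorphisms come from homeomorphisms~\cite{ivanov}, and this can be seen in finite pieces: Aramayona and Leininger exhausted the curve complex by finite rigid sets~\cite{AL1,AL2}. The curve graph is also tame from the point of view of logic. Bering, Conant, and Gaster showed that its edge relation is stable~\cite{BCG}, and Disarlo, Koberda, and de la Nuez Gonz\'alez showed that its entire first-order theory is $\omega$-stable~\cite{DKN}. The latter authors deduce the same for the arc graph, the pants graph, and many other graphs attached to $S$, by interpreting these graphs in $\mathcal{C}(S)$.

For $\Out(F_n)$ the closest counterpart of $\mathcal{C}(S)$ is the \emph{sphere graph} $\Sc_n$, the 1-skeleton of Hatcher's complex of essential spheres in $\#_n S^1\times S^2$~\cite{hatcher}. Its vertices can be identified with the one-edge free splittings of $F_n$. Allowing cyclic edge groups gives the \emph{cyclic splitting graph} $\Zc_n$. Both graphs are hyperbolic~\cite{HM,mann}, and there are analogs of Ivanov's theorem for both kinds of splittings~\cite{AS,HW}. Bering and Leininger exhausted the sphere complex by finite rigid sets~\cite{BL}, and Hill, Kopreski, Rechkin, Shaji, and Udall extended this to manifolds with boundary~\cite{HKRSU}. It is natural to ask whether the model theory carries over as well: \emph{are these graphs $\omega$-stable?} The evidence from rank two is positive, since Mohammadi Khangheshlaghi and Tent proved $\omega$-stability for the Farey graph and for the free factor complex of $F_2$~\cite{MT1,MT2}. To our knowledge the question was open for both $\Sc_n$ and $\Zc_n$ in every higher rank. We answer it in the negative, by finding a free group inside the sphere graph. Write $\FF_r$ for the group $F_r$ equipped with an extra $r$-ary relation for its set of ordered bases.

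\begin{theorem}\label{group theorem}
For $n\ge 3$ there is a set $P$ of vertices of $\Sc_n$ and a bijection $F_{n-2}\to P$ under which the set $P$, the group multiplication, and every $\Aut(F_{n-2})$-orbit of finite tuples are defined by existential formulas with parameters. In particular, $\Sc_n$ interprets $\FF_{n-2}$.
\end{theorem}

This determines which sphere graphs are $\omega$-stable.

\begin{theorem}\label{stability theorem}
The theory of $\Sc_n$ is $\omega$-stable if and only if $n\le 2$. For $n\ge 4$ it is not superstable.
\end{theorem}

For cyclic splittings the analogy with the curve graph fails completely.

\begin{theorem}\label{arithmetic theorem}
For $n\ge 3$ the graph $\Zc_n$ interprets the ring $(\Z,+,\cdot)$. Its first-order theory is unstable and undecidable.
\end{theorem}

Our proofs rest on two ideas from~\cite{BL}. The first is that a sphere in a punctured 3-sphere is determined by the way it partitions the boundary. In Section~\ref{block section} we prove an equivariant version of this, which also covers certain cyclic splittings. The second is the exhaustion by finite rigid sets. It makes every $\Out(F_n)$-orbit of tuples of spheres definable, just as the exhaustion of the curve complex does in~\cite{DKN}. In Section~\ref{group section} we show that the multiplication table of $F_{n-2}$ is, up to a finite ambiguity, one such orbit. The group is then read off by the classical construction of a group from a 3-web. We count types in Section~\ref{types section}. In Section~\ref{arithmetic section} we use cyclic splittings to define divisibility, and obtain multiplication in the manner of Julia Robinson~\cite{robinson}.

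We do not decide whether $\Sc_n$ is stable for $n\ge 3$, or whether $\Sc_3$ is superstable. By Theorem~\ref{group theorem}, a proof of stability in all ranks would contain Sela's theorem that free groups are stable~\cite{sela}. In Section~\ref{converse section} we show that this remaining question is equivalent to one about free groups.

\begin{theorem}\label{converse theorem}
For $n\ge 3$ the structure $\FF_n$ interprets $\Sc_n$ without parameters. The graphs $\Sc_n$, $n\ge 3$, all have stable theories if and only if the structures $\FF_r$, $r\ge1$, all do. The same holds with ``decidable'' in place of ``stable''.
\end{theorem}

\begin{remark}
We view a graph as a structure with one binary relation, adjacency, written $\sim$. Definitions and interpretations may use parameters unless we say otherwise. A theory is \emph{$\lambda$-stable} if there are at most $\lambda$ complete types over each set of $\lambda$ parameters in each model. It is \emph{stable} if this holds for some infinite $\lambda$, and \emph{superstable} if it holds for all sufficiently large $\lambda$. For countable theories, $\omega$-stable implies superstable, and all three properties pass to interpretable structures. See~\cite{TZ}.
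\end{remark}

\section{Blocks and partitions}\label{block section}

We work with trees rather than spheres, so that free and cyclic splittings can be treated together. Unless stated otherwise $n\ge 3$ and $F=F_n$.

A \emph{splitting} is a simplicial tree with at least one edge and a minimal action of $F$ without inversions, considered up to equivariant isomorphism. A cocompact action is minimal exactly when no vertex has valence one. A splitting is \emph{one-edge} if it has one orbit of edges. It is \emph{free} if its edge stabilizers are trivial, and \emph{cyclic} if they are trivial or infinite cyclic. A splitting $R$ \emph{refines} $T$ if $T$ is obtained by collapsing some orbits of edges of $R$. In that case we identify each edge of $T$ with the edge of $R$ that maps onto it; the two have the same stabilizer. Two splittings are \emph{compatible} if they have a common refinement.

\begin{definition}
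The vertices of $\Zc_n$ are the one-edge cyclic splittings of $F$. Two distinct vertices are adjacent if they are compatible.
\end{definition}

Several models of the cyclic splitting graph appear in the literature, and Theorem~\ref{arithmetic theorem} refers to this one. By~\cite[Lemma 2]{AS}, the sphere graph $\Sc_n$ is equivariantly isomorphic to the subgraph of $\Zc_n$ induced by the free splittings, and we identify the two. An automorphism $\Phi$ of $F$ takes $T$ to $T'$ when there is an isomorphism $h\colon T\to T'$ with $h(fx)=\Phi(f)h(x)$ for all $f\in F$ and $x\in T$.

A cyclic splitting of $F$ has no invariant end or line, because $F$ is not virtually solvable. The following standard facts therefore apply.

\begin{proposition}\label{standard facts}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Proposition A.26]{GL}} A finite clique $Q$ in $\Zc_n$ has a common refinement whose one-edge collapses are exactly the members of $Q$.
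\item \textup{\cite[Theorem 3.7]{CM}} Two cyclic splittings with invariant metrics and the same translation length function are equivariantly isometric.
\end{enumerate}
\end{proposition}

The splittings we need all come from one operation.

\begin{definition}
Let $v$ be a vertex of a splitting $R$. A \emph{block} at $v$ is a set $B$ of at least two edges incident to $v$, whose $\Stab(v)$-translates are pairwise equal or disjoint and do not cover all the edges incident to $v$.

To \emph{blow up} $B$, detach its edges from $v$, attach them to a new vertex $v_B$, join $v_B$ to $v$ by a new edge $e_B$, and extend equivariantly. Call the resulting tree $R_B$. Let $T_B$ be obtained from $R_B$ by collapsing every edge outside the orbit of $e_B$.
\end{definition}

The tree $R_B$ has no vertex of valence one, so it is a splitting, and it refines both $R$ and $T_B$. The stabilizer of $e_B$ is the stabilizer of $B$ in $\Stab(v)$.

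\begin{notation}
Write $F=A*\langle t\rangle*\langle u\rangle$ with $A\cong F_{n-2}$. Let $Y$ be the free splitting with vertex set $F/A$, with \emph{$t$-edges} $\{fA,ftA\}$ and \emph{$u$-edges} $\{fA,fuA\}$ for $f\in F$. Let $y_1$ and $y_2$ be its one-edge collapses, retaining the $t$-edges and the $u$-edges respectively. Let $v$ be the vertex $A$, and let $\omega_1,\omega_2,\omega_3,\omega_4$ be the edges from $v$ to $tv$, $t^{-1}v$, $uv$, $u^{-1}v$. The set $\Omega$ of edges at $v$ is
\[ \Omega=\{a\omega_i : a\in A,\ 1\le i\le 4\}, \]
and this expression for an edge is unique. We call $i$ the \emph{label} of $a\omega_i$.
\end{notation}

From now on a block is a block of $Y$ at $v$, unless another splitting is named. Since $A$ is transitive on the edges with a given label, every block omits some label entirely. The next lemma is our substitute for the description of spheres by partitions in~\cite{BL}. The method of proof, comparing the four quadrants cut out by two edges, is standard; compare~\cite{guirardel}.

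\begin{lemma}\label{partition lemma}
Let $B$ and $B'$ be blocks.
\begin{enumerate}
\item If $B\subseteq B'$, or if no label occurs in both, then $T_B$ and $T_{B'}$ are compatible.
\item If $B\cap B'$, $B\setminus B'$, $B'\setminus B$, and $\Omega\setminus(B\cup B')$ are all non-empty, then $T_B$ and $T_{B'}$ are not compatible.
\item If $B$ and $B'$ are finite, then $T_B=T_{B'}$ if and only if $B=aB'$ for some $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $B$ is still a block in $Y_{B'}$. It lies at $v_{B'}$ in the first case and at $v$ in the second. Blowing it up gives a common refinement of $Y_B$ and $Y_{B'}$.

For the other two parts, fix a cyclically reduced word $\gamma$ in $t$ and $u$ that contains every reduced word of length two in $t^{\pm1},u^{\pm1}$. For any two distinct labels, some translate of the axis of $\gamma$ in $Y$ passes through $v$ along edges with these labels. Given a block $B$, apply this to a label that occurs in $B$ and one that does not. We find that the axis of $\gamma$ in $Y_B$ contains a translate of $e_B$. Thus $\gamma$ is hyperbolic in $T_B$.

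Let $\Gamma$ be the conjugacy class of $\gamma$, on which $F$ acts by conjugation. If $\gamma$ is hyperbolic in a splitting $T$, then each edge $e$ of $T$ partitions $\Gamma$ in two, according to the side of $e$ on which the attracting end of an element lies. A collapse map sends axes onto axes, so this partition is the same when computed in any refinement of $T$.

For $\omega\in\Omega$, let $\Gamma_\omega$ be the set of elements of $\Gamma$ whose attracting end in $Y$ lies beyond $\omega$, as seen from $v$. These sets partition $\Gamma$. Each is non-empty, because the axis of $\gamma$ crosses both orbits of edges in both directions. For $C\subseteq\Omega$ put $\Gamma_C=\bigcup_{\omega\in C}\Gamma_\omega$. Computing in $Y_B$, we see that the edge $e_B$ of $T_B$ induces the partition $\{\Gamma_B,\Gamma_{\Omega\setminus B}\}$.

Suppose that $T_B$ and $T_{B'}$ have a common refinement. Then $e_B$ and $e_{B'}$ are edges of one tree, so some side of the first is disjoint from some side of the second. As every $\Gamma_\omega$ is non-empty, one of the four sets in (2) is empty. This proves (2).

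In (3), translates of a block clearly give the same splitting. Conversely, if $T_B=T_{B'}$ then for some $f\in F$ we have
\[ \{\Gamma_B,\ \Gamma_{\Omega\setminus B}\}=\{f\Gamma_{B'},\ f\Gamma_{\Omega\setminus B'}\}. \]
Suppose that $fv\ne v$. Let $\omega$ and $f\omega'$ be the first and last edges of the path in $Y$ from $v$ to $fv$. Then $f\Gamma_{\omega''}\subseteq\Gamma_\omega$ for all $\omega''\ne\omega'$, so one of the two sets on the right lies in $\Gamma_\omega$. This is impossible, since $B$ and $\Omega\setminus B$ each have at least two elements. Hence $f\in A$, and $fB'$ is either $B$ or $\Omega\setminus B$. The latter set is infinite, so $fB'=B$.
\end{proof}

\section{The definable free group}\label{group section}

In this section we prove Theorem~\ref{group theorem}. Finite rigidity enters through the following combination of two results.

\begin{theorem}[Bering--Leininger \cite{BL}, Aramayona--Souto \cite{AS}]\label{exhaustion}
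For $n\ge 3$, every finite set of vertices of the sphere complex lies in a finite subcomplex $X$ such that each locally injective simplicial map from $X$ to the sphere complex is the restriction of an element of $\Out(F_n)$.
\end{theorem}

\begin{corollary}\label{orbits}
The $\Out(F)$-orbit of any finite tuple of vertices of $\Sc_n$ is defined by an existential formula without parameters.
\end{corollary}

\begin{proof}
Given $(s_1,\dots,s_k)$, choose $X$ as in Theorem~\ref{exhaustion} containing every $s_i$. Consider the formula in $z_1,\dots,z_k$ asserting that there are distinct vertices $p_x$, one for each vertex $x$ of $X$, such that $p_x\sim p_{x'}$ whenever $x$ and $x'$ span an edge of $X$, and $z_i=p_{s_i}$ for all $i$. It holds on the orbit. Conversely, since the sphere complex is flag, any witness $x\mapsto p_x$ extends to an injective simplicial map on $X$, and so is induced by an element of $\Out(F)$.
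\end{proof}

For distinct labels $i,j$ and $g\in A$, the set $\{\omega_i,g\omega_j\}$ is a block with trivial stabilizer. It gives a vertex
\[ x_{ij}(g)=T_{\{\omega_i,\,g\omega_j\}} \]
of $\Sc_n$. By Lemma~\ref{partition lemma}(3), each map $x_{ij}\colon A\to\Sc_n$ is injective.

\begin{remark}
Here is the topological picture, which the proofs do not use. Cutting $\#_nS^1\times S^2$ along $y_1$ and $y_2$ leaves a manifold with four boundary spheres and fundamental group $A$. The sphere $x_{ij}(g)$ encloses the $i$th and $j$th boundary spheres, together with an arc joining them in the class $g$. In a surface only simple arcs could be used in this way. In a 3-manifold every class contains an embedded arc, and so the whole group appears.
\end{remark}

Let $K$ be the group of permutations of $\Omega$ of the form
\[ h(a\omega_i)=\alpha(a)c_i\,\omega_i,\qquad \alpha\in\Aut(A),\quad c_1,c_2,c_3,c_4\in A. \]
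Such a permutation takes blocks to blocks. It takes $\{\omega_i,g\omega_j\}$ to a translate of $\{\omega_i,c_i^{-1}\alpha(g)c_j\omega_j\}$, so $K$ acts on our vertices by
\begin{equation}\label{action}
x_{ij}(g)\longmapsto x_{ij}\bigl(c_i^{-1}\alpha(g)c_j\bigr).
\end{equation}

\begin{lemma}\label{stabilizer}
If $\phi\in\Out(F)$ fixes $y_1$ and $y_2$, then there is a permutation $h$ of $\Omega$ such that $\phi(T_B)=T_{h(B)}$ for every block $B$, and
\[ h(a\omega_i)=\alpha(a)c_i\,\omega_{\pi(i)}. \]
Here $\alpha\in\Aut(A)$, $c_i\in A$, and $\pi$ is a permutation of the labels preserving $\{1,2\}$ and $\{3,4\}$. Every $h\in K$ arises in this way from some $\phi$.
\end{lemma}

\begin{proof}
Give the $t$-edges of $Y$ length $1$ and the $u$-edges length $2$. The translation length function is $\ell_{y_1}+2\ell_{y_2}$, where $\ell_{y_i}$ is the length function of $y_i$ with unit edges, so it is $\phi$-invariant. Let $\Phi$ represent $\phi$. By Proposition~\ref{standard facts}(2) there is an isometry $h$ of $Y$ with $h(fx)=\Phi(f)h(x)$. It preserves the vertices, which are the branch points, and it preserves each of the two types of edges.

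There is one orbit of vertices, so after changing $\Phi$ by an inner automorphism we may assume that $h(v)=v$. Then $\Phi$ restricts to an automorphism $\alpha$ of $A$, and the action of $h$ on $\Omega$ has the stated form. Moreover $h$ induces a $\Phi$-equivariant isomorphism $Y_B\to Y_{h(B)}$ taking $e_B$ to $e_{h(B)}$. Hence $\phi(T_B)=T_{h(B)}$.

Conversely, given $\alpha$ and $c_1,\dots,c_4$, define $\Phi\in\Aut(F)$ by
\[ \Phi|_A=\alpha,\qquad \Phi(t)=c_1tc_2^{-1},\qquad \Phi(u)=c_3uc_4^{-1}. \]
The map $fA\mapsto\Phi(f)A$ is a $\Phi$-equivariant automorphism of $Y$. It fixes $v$, preserves the types of edges, and sends $a\omega_i$ to $\alpha(a)c_i\omega_i$.
\end{proof}

One more parameter removes the permutation $\pi$.

\begin{lemma}\label{K orbits}
The $K$-orbit of any finite tuple $\bar s$ of vertices of the form $x_{ij}(g)$ is defined in $\Sc_n$ by an existential formula with parameters $y_1$, $y_2$, and $x_{24}(1)$.
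\end{lemma}

\begin{proof}
By Corollary~\ref{orbits} there is an existential formula $O$ defining the $\Out(F)$-orbit of $(y_1,y_2,x_{13}(1),\bar s)$. We claim that the $K$-orbit of $\bar s$ is defined by
\[ \exists z\ \bigl(O(y_1,y_2,z,\bar w)\ \wedge\ z\sim x_{24}(1)\bigr). \]
The first condition says that $(z,\bar w)=\phi(x_{13}(1),\bar s)$ for some $\phi$ fixing $y_1$ and $y_2$. Take $h$ and $\pi$ as in Lemma~\ref{stabilizer}. Then $z=T_B$, where $B$ is a two-element block with labels $\pi(1)$ and $\pi(3)$.

If $\pi$ is trivial, then $z\sim x_{24}(1)$ by parts (1) and (3) of Lemma~\ref{partition lemma}. If $\pi$ is not trivial, then $B$ has an edge with label $2$ or $4$, so a translate of $B$ meets $\{\omega_2,\omega_4\}$. Either these two blocks are equal, or they satisfy the hypothesis of Lemma~\ref{partition lemma}(2). In both cases $z$ is not adjacent to $x_{24}(1)$. So the second condition holds exactly when $h\in K$. Since every element of $K$ arises, the claim follows.
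\end{proof}

\begin{proof}[Proof of Theorem~\ref{group theorem}]
Let $P=x_{13}(A)$, with the bijection $x_{13}\colon A\to P$. By~\eqref{action}, $P$ is the $K$-orbit of $x_{13}(1)$. The $K$-orbit of $(x_{12}(1),x_{23}(1),x_{13}(1))$ consists of the triples
\[ \bigl(x_{12}(c_1^{-1}c_2),\ x_{23}(c_2^{-1}c_3),\ x_{13}(c_1^{-1}c_3)\bigr), \]
so it is the set
\[ W=\bigl\{(x_{12}(g),\,x_{23}(g'),\,x_{13}(gg')) : g,g'\in A\bigr\}. \]
Both $P$ and $W$ are existentially definable, by Lemma~\ref{K orbits}. For $z=x_{13}(g)$ and $z'=x_{13}(g')$, consider the formula
\[ \exists p\,\exists q\ \bigl(W(p,x_{23}(1),z)\ \wedge\ W(x_{12}(1),q,z')\ \wedge\ W(p,q,z'')\bigr). \]
The maps $x_{ij}$ are injective, so the first two clauses force $p=x_{12}(g)$ and $q=x_{23}(g')$. The third then says that $z''=x_{13}(gg')$. This defines multiplication.

Finally let $w_1,\dots,w_k\in A$, and consider the $K$-orbit of
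\[ (x_{13}(1),x_{13}(w_1),\dots,x_{13}(w_k)). \]
By~\eqref{action}, a member of this orbit has first entry $x_{13}(1)$ exactly when $c_1=c_3$. Its other entries then correspond to the elements $c_1^{-1}\alpha(w_j)c_1$. These tuples run through precisely the $\Aut(A)$-orbit of $(w_1,\dots,w_k)$, which is therefore existentially definable. The set of ordered bases is one such orbit.
\end{proof}

\section{From definability to counting types}\label{types section}

It is well known that non-abelian free groups are not superstable; see Poizat~\cite{poizat}. We include a short argument. It uses Lyndon's theorem that any solution of $x^2y^2=z^2$ in a free group generates a cyclic subgroup~\cite{lyndon}.

\begin{lemma}\label{not superstable}
The group $\Z$ is not $\omega$-stable, and a non-abelian free group is not superstable.
\end{lemma}

\begin{proof}
The cosets of the definable subgroups $2^k\Z$ form a binary tree of definable sets. Its branches give uncountably many types over $\Z$.

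Now let $A$ be free and non-abelian. Let $C$ be the centralizer of a basis element, and let $D=A\setminus C$. For $c\in C$ the map $\iota_c(x)=x^2c^2$ is an injection from $D$ to $D$. Suppose that $\iota_c(x)=\iota_d(y)$ with $c\ne d$. Then $x^2(cd^{-1})^2=y^2$, so $x$ commutes with $cd^{-1}$ by Lyndon's theorem, and $x\in C$. This is a contradiction, so the maps $\iota_c$ have pairwise disjoint images.

These facts are first-order. They therefore hold in an elementary extension in which $C$ contains a subset $C_0$ of any prescribed infinite cardinality $\lambda$. Each sequence $c_1,c_2,\dots$ in $C_0$ gives a nested sequence of non-empty definable sets $\iota_{c_1}\circ\dots\circ\iota_{c_k}(D)$, and different sequences eventually give disjoint sets. So there are at least $\lambda^{\aleph_0}$ types over $\lambda$ parameters. There are arbitrarily large $\lambda$ with $\lambda^{\aleph_0}>\lambda$.
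\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability theorem}]
By Theorem~\ref{group theorem}, $\Sc_3$ interprets the group $\Z$, and $\Sc_n$ interprets a non-abelian free group for $n\ge 4$. Lemma~\ref{not superstable} gives the negative statements.

The graph $\Sc_1$ is a single vertex. The graph $\Sc_2$ is obtained from the Farey graph by adding, for each edge, one new vertex adjacent to its two endpoints; see the last section of~\cite{BL}. Thus $\Sc_2$ is interpretable in the Farey graph, which is $\omega$-stable by~\cite{MT1}.
\end{proof}

Interpretations between curve graphs and sphere graphs can therefore go in only one direction.

\begin{corollary}
For $n\ge 3$, the graph $\Sc_n$ is not interpretable in the curve graph of any orientable surface of finite type. On the other hand, $\Sc_n$ interprets the curve graph of every punctured orientable surface $S$ with $\pi_1S\cong F_{n-2}$.
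\end{corollary}

\begin{proof}
Curve graphs are $\omega$-stable~\cite{DKN}, which gives the first statement.

For the second we may assume that $S$ is hyperbolic. Identify $\pi_1S$ with $A$, and curves with conjugacy classes up to inversion. Let $\bar c$ list an element of $A$ for each puncture. By the Dehn--Nielsen--Baer theorem~\cite[Theorem 8.8]{FM}, an automorphism of $A$ is induced by a homeomorphism exactly when it permutes the conjugacy classes of the entries of $\bar c$, up to inversion. For any tuple $\bar w$, the $\Aut(A)$-orbit of $(\bar c,\bar w)$ is definable by Theorem~\ref{group theorem}. Hence so is the orbit of $\bar w$ under these geometric automorphisms. There are finitely many orbits of curves and of disjoint pairs of curves, so the vertices and edges of $\mathcal{C}(S)$ are definable.
\end{proof}

\section{Arithmetic from cyclic splittings}\label{arithmetic section}

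We prove Theorem~\ref{arithmetic theorem} in two steps. First we find $\Sc_n$ inside $\Zc_n$, and then we use the remaining vertices to define cyclic subgroups. Horbez and Wade distinguish free splittings from the other cyclic splittings in their work on automorphisms~\cite{HW}. We need a first-order test, and for it we use the following form of Shenitzer's lemma.

\begin{theorem}[Wilton {\cite[Theorem 18]{wilton}}]\label{shenitzer}
Suppose that a finitely generated group $G$ is the fundamental group of a graph of groups with infinite cyclic edge groups. If $G$ is a non-trivial free product, then some vertex group has a non-trivial free splitting in which all of its incident edge groups are elliptic.
\end{theorem}

\begin{lemma}\label{free definable}
A vertex of $\Zc_n$ is a free splitting if and only if it lies in a maximal clique with exactly $3n-3$ vertices. In particular, $\Sc_n$ is definable in $\Zc_n$ without parameters.
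\end{lemma}

\begin{proof}
Every sphere lies in a maximal sphere system $Q$, and $Q$ has $3n-3$ members. The complementary pieces are simply connected, so each non-trivial element of $F$ is hyperbolic in some member of $Q$. Suppose that a vertex $T$ of $\Zc_n$ is adjacent to every member of $Q$. By Proposition~\ref{standard facts}(1), $Q\cup\{T\}$ has a common refinement, and $F$ must act freely on it. Then $T$ is a free splitting, contrary to the maximality of $Q$. So $Q$ is a maximal clique of $\Zc_n$.

Conversely, let $Q$ be a finite clique containing a splitting that is not free. We show that $Q$ is not maximal. Let $R$ be the common refinement given by Proposition~\ref{standard facts}(1).

Suppose first that every edge stabilizer of $R$ is infinite. By Theorem~\ref{shenitzer}, the stabilizer of some vertex has a one-edge free splitting in which the incident edge groups are elliptic. Equivariantly replace the vertex by this tree, attaching each incident edge at a vertex fixed by its stabilizer. The new orbit of edges gives a one-edge free splitting of $F$ that is compatible with $R$. It is not in $Q$, because no member of $Q$ is free.

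Otherwise $R$ has edges with trivial stabilizer and edges with infinite stabilizer. As $R$ is connected, some vertex is incident to an edge $e$ with trivial stabilizer and also to an edge fixed by an element $w\ne1$. For each $m\ge1$ the set $\langle w^m\rangle e$ is a block of $R$ at this vertex, with stabilizer $\langle w^m\rangle$. Blowing it up gives a vertex of $\Zc_n$ that is compatible with $R$ and has edge group $\langle w^m\rangle$. These subgroups are pairwise non-conjugate, so infinitely many of the resulting vertices lie outside $Q$.
\end{proof}

By Theorem~\ref{group theorem} and Lemma~\ref{free definable}, the group $A$ is definable in $\Zc_n$ on the set $P=x_{13}(A)$. We identify $A$ with $P$.

\begin{lemma}\label{powers}
The relation $g'\in\langle g\rangle$ on $A$ is definable in $\Zc_n$.
\end{lemma}

\begin{proof}
For a vertex $T$ of $\Zc_n$ put
\[ D(T)=\{g\in A : T=x_{13}(g)\ \text{ or }\ T\sim x_{13}(g)\}. \]
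The relation $g\in D(T)$ is definable, and hence so is the condition that $D(T)$ is a subgroup of $A$.

Let $H\le A$ be cyclic, possibly trivial. The set $B=H\omega_1\cup H\omega_3$ is a block with stabilizer $H$, so $T_B$ is a vertex of $\Zc_n$. We claim that $D(T_B)=H$. If $g\in H$, then $\{\omega_1,g\omega_3\}\subseteq B$, and $g\in D(T_B)$ by Lemma~\ref{partition lemma}(1). If $g\notin H$, compare $B$ with $B'=\{\omega_1,g\omega_3\}$:
\[ \omega_1\in B\cap B',\qquad \omega_3\in B\setminus B',\qquad g\omega_3\in B'\setminus B,\qquad \omega_2\notin B\cup B'. \]
So $g\notin D(T_B)$ by Lemma~\ref{partition lemma}(2).

Thus every cyclic subgroup has the form $D(T)$. It follows that $g'\in\langle g\rangle$ if and only if $g'\in D(T)$ for every vertex $T$ such that $D(T)$ is a subgroup containing $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arithmetic theorem}]
Fix $a\ne1$ in $A$, and identify $\Z$ with $\langle a\rangle$ by $k\mapsto a^k$. This set, its addition, the element $1$, and divisibility are all definable in $\Zc_n$, by Lemma~\ref{powers}.

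As in~\cite{robinson}, we obtain squaring from least common multiples. We claim that $l=k^2$ if and only if
\[ (l+k)\Z=k\Z\cap(k+1)\Z\qquad\text{and}\qquad (l-k)\Z=k\Z\cap(k-1)\Z. \]
Consecutive integers are coprime, so these conditions say that $l+k=\pm(k^2+k)$ and $l-k=\pm(k^2-k)$. They hold when $l=k^2$. Conversely, if either sign is positive then $l=k^2$, and if both are negative then $k=l=0$. So squaring is definable, and the identity $2jk=(j+k)^2-j^2-k^2$ defines multiplication.

The ring $\Z$ has a definable linear order, by the four squares theorem. Hence $\Zc_n$ is unstable.

It remains to remove the parameters. They form a finite tuple of free splittings, whose $\Out(F)$-orbit is definable in $\Zc_n$ without parameters by Corollary~\ref{orbits} and Lemma~\ref{free definable}. Since $\Out(F)$ acts on $\Zc_n$ by automorphisms, the same formulas define a copy of the ring $\Z$ for every tuple in this orbit. Quantifying over the orbit, we can effectively translate each sentence about the ring $\Z$ into a sentence about the graph $\Zc_n$ with the same truth value. The theory of the ring $\Z$ is undecidable, and therefore so is the theory of $\Zc_n$.
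\end{proof}

\section{The sphere graph inside the free group}\label{converse section}

For the converse to Theorem~\ref{group theorem} we use a well-known description of complements; see~\cite[Section 2.1]{BB}. If $x_1,\dots,x_n$ is a basis of $F$ and $L=\langle x_1,\dots,x_{n-1}\rangle$, then
\begin{equation}\label{complement}
(x_1,\dots,x_{n-1},w)\ \text{is a basis}\quad\Longleftrightarrow\quad w\in Lx_n^{\pm1}L.
\end{equation}

\begin{lemma}\label{membership}
For each $I\subseteq\{1,\dots,n\}$, the relation ``$\bar x$ is a basis and $g\in\langle x_i : i\in I\rangle$'' is definable in $\FF_n$ without parameters.
\end{lemma}

\begin{proof}
By taking intersections and reordering the basis, it suffices to treat the subgroup $L$ above. We claim that $g\in L$ if and only if both $x_ng$ and $x_n^{-1}g$ complete $x_1,\dots,x_{n-1}$ to a basis. The forward implication is clear. Suppose that $g\notin L$. By~\eqref{complement}, the first condition forces the reduced word for $g$ to begin with $x_n^{-1}$, and the second forces it to begin with $x_n$. So they cannot both hold.
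\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse theorem}]
For a basis $\bar x$ and $1\le k<n$, let $T(\bar x,k)$ be the splitting
\[ \langle x_1,\dots,x_k\rangle*\langle x_{k+1},\dots,x_n\rangle. \]
Let $T(\bar x,0)$ be the HNN splitting with vertex group $\langle x_1,\dots,x_{n-1}\rangle$ and stable letter $x_n$. Every vertex of $\Sc_n$ has one of these forms, so the vertices are coded by $n$ copies of the set of bases.

Two splittings of the first kind agree exactly when their unordered pairs of factors are simultaneously conjugate, since these are the stabilizers of the two endpoints of an edge. Two of the second kind agree exactly when their vertex groups are conjugate. Indeed, by~\eqref{complement}, the tree with vertex set $F/L$ and edges $\{fL,fwL\}$ does not depend on the stable letter $w$. Splittings of different kinds never agree. By Lemma~\ref{membership}, the relation of coding the same vertex is therefore definable.

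A two-edge free splitting is determined up to $\Out(F)$ by its quotient graph and the ranks of its vertex groups. So $\Sc_n$ has finitely many orbits of oriented edges. Represent one of them by $(T(\bar w,k),T(\bar w',k'))$, where $\bar w$ and $\bar w'$ are tuples of words in a fixed basis. The orbit consists of the pairs
\[ \bigl(T(\bar w(\bar x),k),\ T(\bar w'(\bar x),k')\bigr) \]
as $\bar x$ ranges over all bases. Hence adjacency is definable, and $\FF_n$ interprets $\Sc_n$ without parameters.

Stability and decidability thus pass from $\FF_n$ to $\Sc_n$. By Theorem~\ref{group theorem}, stability passes from $\Sc_{r+2}$ to $\FF_r$. Decidability does too, because Corollary~\ref{orbits} lets us quantify the parameters over their orbit, as in the proof of Theorem~\ref{arithmetic theorem}.
\end{proof}

\end{document}
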